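\documentclass[12pt]{article}
\usepackage{a4wide,times,amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\AAf}{{\mathbb A}_{\rm f}}
\newcommand{\ol}{\overline}
\newcommand{\Qbar}{{\ol{\QQ}}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\rM}{{\rm M}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\End}{{\rm End}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Res}{{\rm Res}}
\newcommand{\Norm}{{\rm Norm}}
\newcommand{\discr}{{\rm discr}}
\newcommand{\Li}{{\rm Li}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\ga}{{\mathfrak a}}
\newcommand{\gp}{{\mathfrak p}}
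\newcommand{\gP}{{\mathfrak P}}

\begin{document}
\title{On curves with infinitely many CM points\\ in Hilbert modular surfaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}
We begin with some terminology; see \cite{MoonenModels} for details. A
Shimura datum $(G,X)$ and a compact open subgroup $\mathcal K$ of
$G(\AAf)$ determine a quasi-projective complex variety, a Shimura
variety, with set of points
$G(\QQ)\backslash(X\times G(\AAf)/\mathcal K)$.

\begin{defi}\label{def:hodge}
The subvarieties {\sl of Hodge type} are the irreducible components of
the images of the sets $X'\times G'(\AAf)a$, for $(G',X')$ a Shimura
subdatum of $(G,X)$ and $a$ in~$G(\AAf)$. The image of a pair $(h,a)$
is a {\sl special point}, or {\sl CM point}, if $h$ factors through a
subtorus of $G$ defined over~$\QQ$.
\end{defi}

\begin{conj}[Andr\'e-Oort]
An irreducible closed subvariety of a Shimura variety in which the
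special points are Zariski dense is of Hodge type.
\end{conj}

For Hilbert modular surfaces only curves need to be considered. This
case was settled by Edixhoven \cite{Edix2} under the generalized
Riemann hypothesis (GRH), and without GRH for CM points in one isogeny
class. As in his earlier article \cite{Edix1}, he shows that a curve
with many CM points is contained in its image under a Hecke
correspondence~$T_p$. For this he bounds Galois orbits from below, by
means of the theorems of Brauer-Siegel and Stark, a study of the reflex
norm for each possible Galois group, and a bound for the $2$-torsion in
class groups of orders. He then concludes with Andr\'e's theorem on
monodromy groups, Nori's theorem on their reductions modulo $p$, and
the density of Hecke orbits. The method was extended to curves in all
Shimura varieties in \cite{EY} and~\cite{Yafaev}.

Daw and Yafaev \cite{DY} removed GRH from Edixhoven's theorem by the
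strategy of Pila and Zannier, which has since given the whole
conjecture (\cite{PT}, \cite{Tsimerman}, \cite{PST}; see \cite{BM} for
effectivity in the Hilbert modular case). Proofs of this kind still
need a lower bound for Galois orbits by a power of the discriminant. In
addition they need a bound for the heights of CM points, the
definability of the uniformizing map in an o-minimal structure, the
Pila-Wilkie theorem, and a functional transcendence theorem.

In this article we give a short proof of both of Edixhoven's theorems,
under his hypotheses. It uses no monodromy theorem, no irreducibility
or density of Hecke images, no Brauer-Siegel theorem or genus theory,
and no o-minimality. The three results that we quote are classical:
modular forms embed the surface in a projective space, the main theorem
of complex multiplication, and Chebotarev's theorem.

The idea is to work in a small neighbourhood of one CM point $x$ of the
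curve. A split prime $p$ gives a cycle of isogenies between Galois
conjugates of~$x$. If $x$ has many conjugates compared with $p^2$, each
of these isogenies deforms along the curve. Their composite, a complex
multiplication $\alpha$, therefore preserves the germ of the curve. In
the natural coordinates $\alpha$ is a diagonal linear map whose two
eigenvalues have the same non-zero $p$-adic valuation, and comparing
Taylor coefficients shows that the germ is a line. Two such points give
two complex multiplications, and from these we get the quaternion
algebra of which our curve is a Shimura curve.

Several ingredients are borrowed. Playing a Galois orbit against the
degree of a Hecke correspondence at a small split prime is Edixhoven's
idea, and Proposition~\ref{prop:deform} is a local form of it. Products
of small split primes were used to bound class groups by Amoroso and
Dvornicich \cite{AD}, and to bound Galois orbits by Yafaev
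\cite{Yafaev}; Proposition~\ref{prop:galois} is their argument, carried
out in the order itself so that the conductor needs no separate
treatment. Proposition~\ref{prop:linear} is an elementary complex
analogue of the linearity theorems in Serre-Tate coordinates of Chai
\cite{Chai} and Moonen \cite{MoonenLin}. Moonen applied his theorem to
sets of CM points that are all canonical lifts at one prime. What seems
to be new is the use of such a local argument, with a prime depending
on the point, in place of the whole geometric part of Edixhoven's
method.

The article is organized as follows. Section~\ref{sec:main} states the
theorems, and Section~\ref{sec:prelim} fixes notation and recalls the
classical facts. Section~\ref{sec:galois} produces Galois conjugates,
Section~\ref{sec:deform} deforms the isogenies between them, and
Section~\ref{sec:linear} contains the local argument. The primes are
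chosen in Section~\ref{sec:proof}, the only place where GRH occurs. We
show there too that any zero-free half-plane can replace it.

\section{The main results.}\label{sec:main}
Fix a real quadratic field $K$, with ring of integers~$O_K$. We write
$a_1$ and $a_2$ for the two real images of an element $a$ of $K$, and
likewise for matrices. Let $\HH$ be the upper half plane,
$G:=\Res_{K/\QQ}\GL_{2,K}$, $X:=(\CC-\RR)^2$, and
$$
S(\CC):=G(\QQ)\backslash
\bigl(X\times G(\AAf)/\GL_2(\hat\ZZ\otimes O_K)\bigr).
$$
The points of this Hilbert modular surface are the isomorphism classes
of complex abelian surfaces $A$ with an action of~$O_K$. The surface
has a canonical model over $\QQ$, for which $\sigma$ in $\Aut(\CC)$
sends the class of $A$ to that of $A^\sigma$ (see \cite[Ch.~X]{vdG}).
The following are Theorems~2.1 and~2.2 of~\cite{Edix2}.

\begin{thm}\label{thm:grh}
Under GRH, every irreducible closed curve in $S_\CC$ on which there are
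infinitely many CM points is of Hodge type.
\end{thm}

\begin{thm}\label{thm:isog}
The same conclusion holds without GRH if infinitely many of the CM
points on the curve have mutually isogenous abelian surfaces, the
actions of $O_K$ being ignored.
\end{thm}

\section{Lattices, modular forms and complex multiplication.}
\label{sec:prelim}
By a lattice we mean a finitely generated $O_K$-submodule of $K^2$ of
rank two. For $t=(t_1,t_2)$ in $X$, the map
$$
\iota_t\colon K^2\to\CC^2,\qquad (a,b)\mapsto(a_1-b_1t_1,\;a_2-b_2t_2),
$$
gives $\RR\otimes K^2$ a complex structure; this is the Hodge structure
$h_t$ attached to~$t$. For $\Lambda$ a lattice, let $[t,\Lambda]$ be
the class of $\CC^2/\iota_t\Lambda$. In this way $S(\CC)$ is the set of
pairs $(t,\Lambda)$ modulo the action
$\gamma(t,\Lambda)=(\gamma t,\gamma\Lambda)$ of $\GL_2(K)$, where
$\gamma_i$ acts on $t_i$ as a M\"obius transformation. Each connected
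component is the image of $\HH^2$ under a map $t\mapsto[t,\Lambda]$.
This map is a covering outside finitely many points of $S(\CC)$, called
elliptic (\cite[Ch.~I]{vdG}).

A modular form of weight $2k$ is a function $f(t,\Lambda)$, holomorphic
in $t$, such that $f(t,\Lambda)(dt_1\wedge dt_2)^{\otimes k}$ is
invariant under~$\GL_2(K)$. For the next result see \cite{BB} or
\cite[Ch.~II, \S7]{vdG}.

\begin{thm}[Baily-Borel]\label{thm:bb}
For suitable $k>0$, the modular forms of weight $2k$ embed $S_\CC$ as a
dense Zariski open subset of a projective variety $\ol S$, in such a
way that the global sections of $\calO(j)$ on $\ol S$ are the modular
forms of weight $2kj$, for all $j\geq0$.
\end{thm}

Now let $x=[z,\Lambda]$ be a CM point, with $z$ in~$\HH^2$. Then $h_z$
factors through a maximal torus of $G$, that is, through the unit group
of a quadratic \'etale $K$-subalgebra $L$ of~$\rM_2(K)$. As $-1$ is a
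square in $\RR\otimes L$, this algebra is a CM field. Via $\iota_z$ it
acts diagonally on $\CC^2$, through two embeddings
$\phi_1,\phi_2\colon L\to\CC$ that form the CM type of~$x$. In the
coordinates $w_i:=(t_i-z_i)/(t_i-\ol{z_i})$, the action of $\alpha$ in
$L^*$ on $\HH^2$ is therefore:
\begin{equation}\label{eq:action}
(w_1,w_2)\mapsto
\bigl(\phi_1(\alpha/\ol\alpha)\,w_1,\;\phi_2(\alpha/\ol\alpha)\,w_2\bigr).
\end{equation}
In particular, $z$ is the only fixed point of $L^*$ in~$\HH^2$.
Conversely, stabilizers in $\GL_2(\RR)$ of points of $\HH$ are
commutative. So an element $\gamma$ of $\GL_2(K)$ with
$\gamma_iz_i=z_i$ for some $i$ commutes with $L$, and hence lies
in~$L^*$. It follows that two distinct points of $\HH^2$ lying over CM
points have distinct subfields $L$ of $\rM_2(K)$, and differ in both
coordinates.

We attach to $x$ the order
$R:=\{\alpha\in L\;|\;\alpha\Lambda\subset\Lambda\}$ and the integer
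$d_x:=|\discr(R)|$. As $R$ contains $O_K$, it is stable under complex
conjugation. Only finitely many $x$ have a given $d_x$, since there are
finitely many quartic orders of given discriminant, each with finitely
many classes of fractional ideals. The compositum $M\subset\CC$ of
$\phi_1L$ and $\phi_2L$ is Galois over $\QQ$, of degree at most $8$,
and $|\discr(O_M)|\leq d_x^4$.

We say that a prime number $p$ is {\sl split for $x$} if it splits
completely in $M$ and does not divide~$d_x$. For each such $p$ we
choose a prime $\gP$ of $M$ over it, and we put
$$
\gp_i:=R\cap\phi_i^{-1}\gP,\qquad \ga_p:=\gp_1\gp_2.
$$
The four maximal ideals $\gp_1,\gp_2,\ol{\gp_1},\ol{\gp_2}$ of $R$ are
distinct and invertible, and $\ga_p\ol{\ga_p}=pR$. The ideal $\ga_p$ is
the reflex norm of $\gP$, so the main theorem of complex multiplication
(\cite[Thm.~5.15]{Shimura}, which allows arbitrary orders) gives the
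following.

\begin{thm}[Shimura-Taniyama]\label{thm:cm}
The point $x$ is in~$S(\Qbar)$. For every product $\ga$ of ideals
$\ga_p$, repetitions allowed, $[z,\ga\Lambda]$ is a Galois conjugate
of~$x$.
\end{thm}

\section{Galois action.}\label{sec:galois}
We put $c_K:=16\,\discr(O_K)^2$.

\begin{prop}\label{prop:galois}
Let $x$ be a CM point, and let $p_1,\ldots,p_r$ be distinct primes,
split for $x$, such that $c_K(p_1\cdots p_r)^4<d_x$. Then $x$ has at
least $2^r$ Galois conjugates.
\end{prop}
\begin{proof}
For $I$ a subset of $\{p_1,\ldots,p_r\}$, let $\ga_I$ be the product of
the $\ga_p$ with $p$ in~$I$. By Theorem~\ref{thm:cm} it is enough to
see that the points $[z,\ga_I\Lambda]$ are distinct. Suppose that
$I\neq J$ give the same point. Then $\ga_I\Lambda=\gamma\ga_J\Lambda$
for some $\gamma$ in~$L^*$. The fractional ideal
$\gamma\ga_J\ga_I^{-1}$ and its inverse both preserve $\Lambda$, so
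both lie in $R$, and $\ga_I=\gamma\ga_J$. Hence $\ga_I\ol{\ga_J}$ is a
principal ideal~$\theta R$ of~$R$. It differs from its conjugate
because $I\neq J$, so $\theta$ is not in~$K$. Thus $O_K+O_K\theta$ has
finite index in $R$, and
$$
d_x\leq\discr(O_K)^2\prod_{i=1}^2|\phi_i(\theta-\ol\theta)|^2
\leq c_K\Norm_{L/\QQ}(\theta)\leq c_K(p_1\cdots p_r)^4,
$$
contrary to the hypothesis.
\end{proof}

\section{Deforming isogenies along a curve.}\label{sec:deform}
In this section and the next, $C$ is an irreducible closed curve in
$S_\CC$ that is defined over $\Qbar$, and $D$ is the union of its
finitely many Galois conjugates. For $\Lambda$ a lattice we put
$$
D_\Lambda:=\{t\in\HH^2\;|\;[t,\Lambda]\in D\}.
$$

\begin{prop}\label{prop:deform}
There is a real number $c_D$ with the following property. Let $p$ be a
prime that splits in $K$, let $\Lambda$ and $\Lambda'$ be lattices with
$p\Lambda\subset\Lambda'\subset\Lambda$, and let $z$ be in
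$D_\Lambda\cap D_{\Lambda'}$. If $[z,\Lambda]$ has more than $c_Dp^2$
conjugates under $\Aut(\CC)$, then the germ of $D_\Lambda$ at $z$ is
contained in that of~$D_{\Lambda'}$.
\end{prop}
\begin{proof}
By Theorem~\ref{thm:bb}, $D$ is the set of common zeros in $S(\CC)$ of
modular forms $f_0,\ldots,f_s$ that are sections of one~$\calO(l)$.
With $u$ an indeterminate, put $F:=\sum_if_iu^i$. This function takes
values in the integral domain $\CC[u]$, and vanishes exactly over~$D$.

For any point $y=[t,\Omega]$ of $S(\CC)$ there are $(p+3)^2$ lattices
$\Omega'$ with $p\Omega\subset\Omega'\subset\Omega$. Let $\nu(y)$ be
the number of those with $F(t,\Omega')\neq0$. If $A$ is the abelian
surface of $y$, then $\nu(y)$ counts the $O_K$-submodules $H$ of $A[p]$
for which $A/H$ is not on~$D$. So $\nu$ is invariant under~$\Aut(\CC)$.
Let $j$ be the maximum of $\nu$ on $D$, and
$Z:=\{y\in D\;|\;\nu(y)<j\}$. Then $Z$ is a proper subset of $D$,
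stable under~$\Aut(\CC)$. Since this group permutes the irreducible
components of $D$ transitively, $Z$ contains none of them.

Let $e(t,\Omega)$ be the $j$th elementary symmetric function of
the~$F(t,\Omega')$. As a polynomial in $u$, it has coefficients that
are modular forms, sections of~$\calO(jl)$. It is zero where $\nu<j$,
and it is a product of $j$ non-zero polynomials where $\nu=j$. So $Z$
is the set of zeros of $e$ on~$D$. On each component of $D$, choose a
coefficient of $e$ that does not vanish identically and count its
zeros. With $\ol D$ the closure of $D$ in $\ol S$, this gives
$$
|Z|\leq jl\deg\ol D\leq(p+3)^2\,l\deg\ol D\leq c_Dp^2,
\qquad c_D:=7l\deg\ol D.
$$
Hence the point $[z,\Lambda]$ has too many conjugates to be in $Z$, and
$\nu([z,\Lambda])=j$. The $j$ values of $F$ that are non-zero at $z$
stay non-zero for $t$ near~$z$. By the maximality of $j$, all the
others stay zero for $t$ near $z$ in~$D_\Lambda$. One of these others
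is~$F(t,\Lambda')$.
\end{proof}

\section{Linearity.}\label{sec:linear}
Let $U$ be the complement in $C(\CC)$ of the finitely many points that
are elliptic or singular on~$D$. It is a connected Riemann surface,
open in~$D$. We call a CM point $x$ in $U$ {\sl good} if there is a
prime $p$, split for $x$, such that $x$ has more than $c_Dp^2$ Galois
conjugates.

\begin{prop}\label{prop:linear}
Let $x=[z,\Lambda]$ be good, and let $B$ be the germ of $D_\Lambda$
at~$z$. Then $B$ is stable under an element $\alpha$ of $L^*$ with
$\alpha/\ol\alpha$ not in $K$, and in the coordinates $(w_1,w_2)$ it is
the germ of a line.
\end{prop}
\begin{proof}
Let $p$ be as in the definition, and let $B_n$ be the germ at $z$ of
$D_{\ga_p^n\Lambda}$, for $n\geq0$. The points $[z,\ga_p^n\Lambda]$ are
conjugates of $x$, so they lie on $D$ and have as many conjugates
as~$x$. As $\ga_p$ contains $p$, Proposition~\ref{prop:deform} gives
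$$
B=B_0\subset B_1\subset B_2\subset\cdots.
$$
The group $\Pic(R)$ is finite, so $\ga_p^m=\alpha R$ for some $m\geq1$
and $\alpha$ in~$R$. From $D_{\alpha\Lambda}=\alpha D_\Lambda$ we get
$B\subset B_m=\alpha B$. Since $x$ is in $U$, both $B$ and $\alpha B$
are germs of smooth curves, and so $B=\alpha B$.

By (\ref{eq:action}), $\alpha$ multiplies $w_i$ by
$\lambda_i:=\phi_i(\alpha/\ol\alpha)$. As $\alpha$ has valuation $m$ at
$\gp_i$ and $0$ at $\ol{\gp_i}$, both $\lambda_1$ and $\lambda_2$ have
valuation $m$ at~$\gP$. In particular $\alpha/\ol\alpha$, whose norm to
$K$ is $1$, is not $\pm1$, and so is not in~$K$. After exchanging the
indices if necessary, $B$ is a graph $w_2=\sum_{n\geq1}b_nw_1^n$. Its
stability under $\alpha$ means that
$$
\lambda_2b_n=\lambda_1^nb_n\qquad\text{for all $n\geq1$.}
$$
For $n\geq2$ the valuations of $\lambda_2$ and $\lambda_1^n$ differ,
hence $b_n=0$.
\end{proof}

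\begin{prop}\label{prop:two}
If $U$ contains two good points, then $C$ is of Hodge type.
\end{prop}
\begin{proof}
Choose $\Lambda$ such that $C$ is in the image of
$\pi\colon\HH^2\to S(\CC)$, $t\mapsto[t,\Lambda]$. Let $V$ be a
connected component of~$\pi^{-1}U$. It is a covering of $U$, so it
contains preimages $z$ and $z'$ of the two good points. Let $\alpha$ in
$L^*$ and $\alpha'$ in $L'^*$ be the elements that
Proposition~\ref{prop:linear} gives at $z$ and~$z'$.

By that proposition, the Zariski closure $Y$ in
$\PP^1_\CC\times\PP^1_\CC$ of the germ of $V$ at $z$ is either a fibre
of one of the projections or the graph of a M\"obius transformation.
The identity theorem gives $V\subset Y$. So $Y$ is also the Zariski
closure of the germ of $V$ at $z'$, and it is stable under both
$\alpha$ and~$\alpha'$. It is not a fibre, because $z$ and $z'$ differ
in both coordinates. Hence $Y$ has an equation $t_2=gt_1$, with $g$
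in~$\GL_2(\CC)$. Consider the $\QQ$-algebra
$$
Q:=\{q\in\rM_2(K)\;|\;q_2=gq_1g^{-1}\}.
$$
The equality $\alpha Y=Y$ says that $\alpha_2$ is a scalar multiple
of~$g\alpha_1g^{-1}$. Therefore $Q$ contains
$\beta:=\alpha^2/\det(\alpha)=\alpha/\ol\alpha$, and likewise
$\beta':=\alpha'/\ol{\alpha'}$. These two elements do not commute,
since over $K$ they generate the distinct maximal commutative
subalgebras $L$ and $L'$ of~$\rM_2(K)$.

The subalgebra $\RR\otimes Q$ of $\rM_2(\RR)^2$ lies in the graph of
conjugation by $g$, so its first projection is injective. The image is
a vector space over $\RR[\beta_1]\cong\CC$ in which $1$ and $\beta'_1$
are independent, so it is all of~$\rM_2(\RR)$. We conclude that
$$
\RR\otimes Q=\{(b,gbg^{-1})\;|\;b\in\rM_2(\RR)\}.
$$
Thus $Q$ is an indefinite quaternion algebra over~$\QQ$. Moreover,
conjugation by $g$ preserves $\rM_2(\RR)$, so by the Skolem-Noether
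theorem we may rescale $g$ to be real. Let $G'\subset G$ be the
algebraic group of units of $Q$, and $X':=Y\cap X$. For $t=(t_1,gt_1)$
in $X'$, the second component of $h_t$ is the conjugate by $g$ of the
first, so $h_t$ factors through~$G'_\RR$. The first projection
identifies $(G'_\RR,X')$ with $(\GL_{2,\RR},\CC-\RR)$. Hence $(G',X')$
is a Shimura subdatum of $(G,X)$ of dimension one, and
$\pi(X'\cap\HH^2)$ is a curve of Hodge type. This curve contains
$\pi(V)=U$, so it is~$C$.
\end{proof}

\section{Proof of the main results.}\label{sec:proof}
Let $C$ be a curve as in Theorem~\ref{thm:grh} or
Theorem~\ref{thm:isog}. It is the Zariski closure of a subset of
$S(\Qbar)$, so it is defined over $\Qbar$ and the last two sections
apply. Let $x$ run through an infinite sequence of distinct CM points
in $U$, taken in one isogeny class in the case of
Theorem~\ref{thm:isog}. Then $d_x$ tends to infinity. By
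Proposition~\ref{prop:two}, it suffices to show that $x$ is good when
$d_x$ is large.

Put $P:=(\log d_x)^3$ and $n:=[M:\QQ]\leq8$, and let $\pi_M(P)$ be the
number of primes up to $P$ that split completely in~$M$. We claim that
\begin{equation}\label{eq:primes}
\pi_M(P)\sim\frac{P}{n\log P}.
\end{equation}
Under GRH, the effective Chebotarev theorem of Lagarias and Odlyzko
(see \cite[Thm.~4]{Serre}) says that
$$
\pi_M(P)=\frac{\Li(P)}{n}
+O\bigl(P^{1/2}(\log|\discr(O_M)|+n\log P)\bigr),
$$
with an absolute implied constant. As $|\discr(O_M)|\leq d_x^4$, the
error term is $O(P^{5/6})$, and (\ref{eq:primes}) follows. In the case
of Theorem~\ref{thm:isog} the field $M$ does not depend on $x$, so
(\ref{eq:primes}) is the ordinary Chebotarev theorem. Indeed, either
the abelian surface $A$ of $x$ is simple and $L=\QQ\otimes\End(A)$, or
$A$ is isogenous to the square of a CM elliptic curve $E$ and
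$L\cong K\otimes\End(E)$. Either way, the isogeny class of $A$
determines $L$ up to isomorphism.

At most $\log_2d_x=O(P^{1/3})$ primes divide~$d_x$. So, for $d_x$
large, (\ref{eq:primes}) provides $r:=\lceil3\log_2P\rceil$ distinct
primes $p_1,\ldots,p_r\leq P$ that are split for~$x$. For $d_x$ large
we also have
$$
c_K(p_1\cdots p_r)^4\leq c_KP^{4r}
=\exp\bigl(O((\log\log d_x)^2)\bigr)<d_x.
$$
By Proposition~\ref{prop:galois}, $x$ has at least $2^r\geq P^3$
conjugates. This exceeds $c_Dp_1^2$ as soon as $P>c_D$. So $x$ is good,
and Theorems~\ref{thm:grh} and~\ref{thm:isog} are proved.\qed

\begin{rem}
In Theorem~\ref{thm:grh}, GRH can be weakened to the existence of one
$\sigma_0$ with $1/2\leq\sigma_0<1$ such that none of the zeta
functions $\zeta_M$ vanishes for ${\rm Re}(s)>\sigma_0$. To see this,
fix $\sigma$ with $\sigma_0<\sigma<1$, and a smooth function
$\varphi\geq0$ with support in $[1/2,1]$ and integral~$1$. On the line
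${\rm Re}(s)=\sigma$ one has
$\zeta_M'(s)/\zeta_M(s)=O(\log d_x+\log(2+|s|))$, by
\cite[Prop.~5.7]{IK}. Mellin inversion and a shift of the contour to
this line give
$$
\sum_{\gP}\sum_{m\geq1}\varphi\bigl(\Norm(\gP)^m/P\bigr)\log\Norm(\gP)
=P+O(P^\sigma\log d_x),
$$
with $\gP$ running through the primes of~$M$. The terms that do not
come from primes split for $x$ contribute $O(P^{1/2}\log P+\log d_x)$.
For $P:=(\log d_x)^{2/(1-\sigma)}$, the number of primes up to $P$ that
are split for $x$ is thus at least a positive constant times
$P/\log P$, and the proof ends as before. Such a half-plane is
announced, for all number fields, in the recent preprint \cite{Liu},
which builds on~\cite{OpenAI}. If that result is granted, the proof
above is unconditional. We have not checked it, and nothing in this
article depends on it.
\end{rem}

\end{document}
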